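# Exact bounds on the equation of state of repulsive Bose gases beyond the universal regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the universal limit, the energy of a Bose gas has been described by truncated series and by fits to Monte Carlo data. We prove that two-body scattering data bound it at finite density, with no expansion in the gas parameter. At chemical potential $\mu$, the pressure of a repulsive gas lies between those of a delta-shell gas and a hard-sphere gas with the same $s$-wave phase shift at $k^2=3\mu/4$, provided that the range is shorter than $\pi/k$. Both bounds are attained. They yield a lower bound on the energy that involves only the scattering length $a_0$ and the effective range $r_0$, and an inequality for the three-body scattering hypervolume. For weak potentials of long range, we also find by perturbation theory how the $p$-wave scattering length $a_1$ enters. The combination $a_1^3+a_0^2r_0/2$ fixes the leading nonuniversal term to within 11%, but not exactly.

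---

Bose-Einstein condensates of ultracold atoms [1] are usually so dilute that the interaction acts only through the $s$-wave scattering length $a_0$. Their properties are then universal functions of the gas parameter $x=na_0^3$, with $n$ the density. When $x$ grows, potentials with the same $a_0$ give different energies. It is natural to ask how much of this difference is controlled by further two-body scattering data.

We set $\hbar^2/2m=1$ and, where $a_0$ is not written, measure lengths in units of $a_0$. The low-density series reads [2–5]

$$
\frac EN=4\pi x\left[1+\frac{32}{15\pi}\bar x^{1/2}+\left(c_0+\frac{4\pi-3\sqrt3}{6\pi}\ln\bar x\right)\bar x+\dots\right],\qquad \bar x=16\pi x . \tag{1}
$$

The first nonuniversal coefficient is $c_0$. Tan [6] related it to the effective range $r_0$ and the three-body scattering hypervolume $D$,

$$
16\pi c_0=\frac{D}{12\pi}+\pi r_0+\text{universal constant}. \tag{2}
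$$

For hard spheres (HS), he obtained $D_{\rm HS}\simeq1761.5$, which corresponds to $c_0^{\rm HS}\simeq1.80$. For other potentials, $D$ requires a three-body calculation [7]. On the mathematical side, the first two terms of Eq. (1) are proved for repulsive potentials [8–10], and the logarithm is known as an upper bound [11]. All these results are asymptotic in $x$.

Planasdemunt, Pera, and Boronat [12] reached $x=10^{-2}$ with diffusion Monte Carlo (DMC). For their model potentials with $|r_0|<2$, the energy depended only on $(a_0,r_0)$, and they fitted it with a six-parameter law. For larger $r_0$ they observed an approximate universality in $(a_0,r_0,a_1)$, with $a_1$ the $p$-wave scattering length, and noted that no perturbative model containing $a_1$ was available.

In this paper, we replace these empirical statements, for repulsive potentials, by results with no fitted parameter. We determine the exact extremes of the equation of state among potentials of given range and phase shift. We deduce a bound in terms of $(a_0,r_0)$, and we identify the term that depends on $a_1$. Complete derivations are given in the Supplemental Material.

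We consider bosons in a periodic box of side $L$, interacting through a central potential $V\ge0$ that vanishes for $r>R$, with $R<L/2$. A hard core is allowed. If $E_N$ is the ground-state energy of $N$ particles, the zero-temperature pressure is

$$
P_V(\mu)=L^{-3}\sup_N\,(\mu N-E_N). \tag{3}
$$

The two-body input is the solution of

$$
-u''+\tfrac12Vu=k^2u,\qquad u(0)=0,\qquad u(r)=\sin k(r-b)\quad(r\ge R). \tag{4}
$$

Thus $b=-\delta_0(k)/k$ is the radius of the hard core that has the same phase shift as $V$ at momentum $k$. It tends to $a_0$ when $k\to0$. The repulsive shell $\gamma\,\delta(r-R)$ also has this phase shift if

$$
\gamma=2k\,[\cot k(R-b)-\cot kR]. \tag{5}
$$

Our main result is the following. *Let $\mu>0$, $k^2\ge3\mu/4$, and $kR<\pi$. Then, in every box and hence in the thermodynamic limit,*

$$
P_{\rm shell}(\mu;R,\gamma)\;\le\;P_V(\mu)\;\le\;P_{\rm HS}(\mu;b). \tag{6}
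$$

The two reference potentials are themselves repulsive, have range at most $R$, and have the prescribed phase shift. Therefore, neither bound can be improved without more information on $V$. If $kR\ge\pi$, the second inequality still holds with $b$ calculated for $V$ truncated below $\pi/k$.

In terms of energies at equal density, the second inequality gives

$$
\frac{E_V(n)}N\ge\frac{E_{\rm HS}(n;b)}N\qquad\text{whenever }k^2\ge\tfrac34\,\mu_{\rm HS}(n;b). \tag{7}
$$

A single curve, the hard-sphere equation of state, thus bounds all repulsive gases from below. No small parameter or assumption of condensation is involved. The soft spheres of Ref. [12] have $R\le5$ and $\mu\lesssim0.4$, so Eq. (6) covers them up to $x=10^{-2}$.

Equation (6) follows from an ordering principle: *moving repulsion outward at fixed phase shift cannot lower the grand-canonical energy*. The proof rests on the fact that removing one or two particles from the grand-canonical ground state cannot lower $E-\mu N$. This limits the energy available to the relative motion of a pair to $3\mu/2$.

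The use of removal energies to control reduced densities goes back to M. and T. Hoffmann-Ostenhof [13]. The identity behind our proof is a finite-range relative of the effective-range relation of Werner and Castin [14]. The closest earlier comparison of potentials is Dyson's lemma [8], which obtains a softer potential by spending kinetic energy. In Eq. (6), all three gases keep their full kinetic energy.

The phase shift can be eliminated in favor of low-energy parameters. For repulsive potentials, $r_0\le2a_0/3$, the hard-sphere value. We prove that, for any finite range and any $k$ with $3\mu/4\le k^2\le 9/(16a_0^2)$,

$$
P_V(\mu)\le P_{\rm HS}(\mu;b_*),\qquad b_*=a_0-\frac C2\,k^2a_0^2\left(\frac{2a_0}3-r_0\right), \tag{8}
$$

provided that $b_*>0$. Here $C=[1-(k^2a_0^2/3)^{1/3}]^{-3}$. This bound contains only $a_0$ and $r_0$. The factor $C$ tends to one at low density, but it is not optimal, and Eq. (6) is stronger when the potential is known. In the dilute limit, Eq. (8) implies

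$$
\frac{E_V}N\ge\frac{E_{\rm HS}}N-12\pi^2\left(\frac23-r_0\right)x^2-o(x^2), \tag{9}
$$

where the hard spheres now have core radius $a_0$.

Equation (9) does not rely on the series (1). Combined with Eqs. (1) and (2), it gives

$$
c_0\ge c_0^{\rm HS}-\frac3{16}\left(\frac23-r_0\right),\qquad D\ge D_{\rm HS}-24\pi^2\left(\frac23-r_0\right). \tag{10}
$$

Effective field theory treats $D$ and $r_0$ as independent constants. Equation (10) shows that they are constrained for repulsive pair potentials: hard spheres minimize $D-24\pi^2a_0^3r_0$ at fixed $a_0$.

The published DMC energies are consistent with this constraint. At $x=10^{-3}$, the $x^2$ term of Eq. (9) allows the soft spheres with $r_0=0$ and $r_0=-4.96$ to lie $0.8\times10^{-4}$ and $6.7\times10^{-4}$ below hard spheres. In the tables of Ref. [12], they lie $0.5\times10^{-4}$ and $2.7\times10^{-4}$ below the nearly hard potential with $r_0=0.7$. The statistical errors are about $10^{-4}$.

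The inequality cannot be replaced by a two-parameter law. A hard core of radius $1-\epsilon$, surrounded by a weak and distant shell, can have $a_0=1$ and any $r_0<2/3$ (Sec. S3). Its energy is at least that of the core alone, which approaches $E_{\rm HS}$ as $\epsilon\to0$. A law $E(x,r_0)$ valid for all repulsive potentials would then satisfy $E(x,r_0)\ge E(x,2/3)$. The DMC energies at $x=10^{-2}$ instead fall from $0.179$ near $r_0=2/3$ to $0.170$ at $r_0=0$. The universality found in Ref. [12] is therefore a property of the family of potentials examined there.

We now turn to $a_1$. Two identical spinless bosons do not scatter in the $p$ wave, so any dependence on $a_1$ must be indirect. Consider a repulsive potential of fixed shape, with fixed $a_0$ and $R\gg a_0$. Both $a_1^3$ and $-r_0/2$ grow as $R^2$, but these terms cancel in

$$
z=a_1^3+\frac{r_0}2 .
$$

The remainder grows as $R$, as does the three-body term of the energy. Perturbation theory in $a_0/R$ gives

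$$
c_0=-\frac38\,\theta z+\frac{4\pi-3\sqrt3}{3\pi}\ln z+O(1),\qquad
\theta=\frac{\langle|\mathbf X+\mathbf Y+\mathbf Z|\rangle}{\langle|\mathbf X+\mathbf Y|\rangle}. \tag{11}
$$

Here $\mathbf X,\mathbf Y,\mathbf Z$ are independent vectors with probability density proportional to $V$. In Ref. [12], $a_1^3$ was tentatively added to $r_0$ in the $x^{5/2}$ term. Equation (11) shows that it enters already at order $x^2$, and with a different relative weight.

The shape factor is confined to a narrow interval. For every repulsive central potential,

$$
\frac65\le\theta\le\frac32 . \tag{12}
$$

Hence $c_0\simeq-z/2$ reproduces the leading term with a relative error of at most $1/9$, whatever the shape. Simple shapes agree much more closely: $\theta=1.217$ for a soft sphere, $1.219$ for a thin shell, and $1.225$ for a Gaussian. This explains why three parameters can give an approximate universality.

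That universality is not exact. There are potentials with identical $(a_0,r_0,a_1)$ whose leading terms differ by more than 20% (Sec. S4). We stress that Eq. (11) is a perturbative result, unlike Eqs. (6)–(9) and (12). We have not calculated its shape-dependent $O(1)$ term, which still matters for the soft spheres of Ref. [12], where $z\lesssim4$.

Summarizing, the range and one phase shift confine the equation of state of a repulsive Bose gas between those of two extremal potentials. The pair $(a_0,r_0)$ gives an explicit lower bound on the energy, and at long range $a_1$ nearly determines the leading correction. Two questions remain open. Our proof uses $V\ge0$, so it does not cover the attractive wells also studied in Ref. [12]. In addition, we have not shown that hard spheres maximize the energy at fixed $a_0$, as the soft-sphere data suggest. Together with Eq. (9), that would confine the energy to a window that closes linearly as $r_0\to2a_0/3$.

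**References**

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995).

[2] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947); T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. **106**, 1135 (1957).

[3] T. T. Wu, Phys. Rev. **115**, 1390 (1959).

[4] N. M. Hugenholtz and D. Pines, Phys. Rev. **116**, 489 (1959).

[5] E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999); E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A **63**, 063609 (2001).

[6] S. Tan, Phys. Rev. A **78**, 013636 (2008).

[7] S. Zhu and S. Tan, arXiv:1710.04147.

[8] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[9] S. Fournais and J. P. Solovej, Invent. Math. **232**, 863 (2023).

[10] G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, and B. Schlein, arXiv:2603.13084 and arXiv:2609.25314.

[11] M. Brooks, J. Oldenburg, D. Saint Aubin, and B. Schlein, arXiv:2506.04153.

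[12] M. Planasdemunt, J. Pera, and J. Boronat, arXiv:2407.18059.

[13] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[14] F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).

[15] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[16] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).

[17] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, 1967).

---

# Supplemental Material

## S1. Comparison of two potentials

The Hamiltonian is $H_N=-\sum_i\nabla_i^2+\sum_{i<j}V(r_{ij})$, and $E_0=E_1=0$. We fix an integer $M$ and define

$$
\Omega[V]=\min_{0\le N\le M}(E_N-\mu N).
$$

All inequalities are proved for arbitrary $M$. The pressure is the limit of $-\Omega/L^3$ as $M\to\infty$.

Let $V_0,V_1\ge0$ be bounded and vanish for $r>R$, and let $kR<\pi$. By Sturm comparison with $\sin kr$, the solutions $u_0,u_1$ of Eq. (4) are positive on $(0,R]$, with $0\le b<R$. We assume that:

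1. both potentials have the same $b$;
2. for some $c$, $V_0\ge V_1$ when $r<c$ and $V_0\le V_1$ when $r>c$;
3. $k^2\ge3\mu/4$.

We show that

$$
\Omega[V_0]\le\Omega[V_1]. \tag{S1}
$$

*Two-body interpolation.* The Wronskian $W=u_0'u_1-u_0u_1'$ vanishes at $0$ and at $R$, and $W'=\frac12(V_0-V_1)u_0u_1$. It first increases and then decreases, so $W\ge0$. Hence $u_0/u_1$ increases up to its value $1$ at $R$, and $u_0\le u_1$.

For $0\le t\le1$, define

$$
u_t=(1-t)u_0+tu_1,\qquad V_t=\frac{(1-t)V_0u_0+tV_1u_1}{u_t}. \tag{S2}
$$

Then $V_t\ge0$, and $u_t$ solves Eq. (4) with the potential $V_t$. Since $u_0/u_1$ is bounded above and away from zero, $V_t$ depends smoothly on $t$ in the supremum norm.

On the ball $r\le R$, put

$$
f=u_t/r,\qquad \varphi=(u_1-u_0)/u_t\ge0 .
$$

Both functions are continuously differentiable, $f$ is strictly positive, and $\varphi$ and $\varphi'$ vanish at $R$. We extend $\varphi$ by zero. Differentiating $(-2\nabla^2+V_t-2k^2)f=0$ with respect to $t$, and using $\partial_tf=\varphi f$, one gets

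$$
f^2\,\partial_tV_t=2\nabla\cdot(f^2\nabla\varphi). \tag{S3}
$$

*Many-body identity.* Let $\Psi$ be the real, normalized ground state of $N\ge2$ particles with the potential $V_t$. We use the coordinates $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\mathbf S=\mathbf r_2+\mathbf r/2$. For $r\le R$,

$$
H_N=-2\nabla_{\mathbf r}^2+V_t(r)+h(\mathbf r),
$$

$$
h(\mathbf r)=-\tfrac12\nabla_{\mathbf S}^2+U(\mathbf S+\mathbf r/2)+U(\mathbf S-\mathbf r/2)+H_{N-2}, \tag{S4}
$$

where $U(\mathbf y)=\sum_{j\ge3}V_t(|\mathbf y-\mathbf r_j|)\ge0$.

Write $\Psi=f\chi$ in this region. Below, gradients act on $\mathbf r$, integrals run over all coordinates, and $\int\varphi\Psi h\Psi$ is understood as a quadratic form. Equation (S3) gives

$$
\langle\partial_tV_t(r_{12})\rangle=-4\int f^2\chi\,\nabla\varphi\cdot\nabla\chi . \tag{S5}
$$

We now test $(H_N-E_N)\Psi=0$ against $\varphi\Psi$. We use

$$
\nabla(f\varphi\chi)\cdot\nabla(f\chi)=f^2\nabla(\varphi\chi)\cdot\nabla\chi+\nabla f\cdot\nabla(f\varphi\chi^2),
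$$

and eliminate the last term with the equation for $f$. The result is

$$
0=2\int f^2\nabla(\varphi\chi)\cdot\nabla\chi+\int\varphi\,\Psi\,(h+2k^2-E_N)\Psi . \tag{S6}
$$

Combining Eqs. (S5) and (S6) with the Hellmann-Feynman theorem, we obtain

$$
\frac{dE_N}{dt}=N(N-1)\left[2\int\varphi f^2|\nabla\chi|^2+\int\varphi\,\Psi\,(h+2k^2-E_N)\Psi\right]. \tag{S7}
$$

*Sign of the derivative.* In Eq. (S4), drop $U(\mathbf S-\mathbf r/2)$ and half of $U(\mathbf S+\mathbf r/2)$:

$$
h(\mathbf r)\ge\tfrac12\left[-\nabla_{\mathbf S}^2+U(\mathbf S+\mathbf r/2)+H_{N-2}\right]+\tfrac12H_{N-2}.
$$

The bracket is the Hamiltonian of $N-1$ particles, one of them at $\mathbf S+\mathbf r/2$. Its ground state, with no symmetry imposed, is positive and unique, and therefore bosonic. It follows that

$$
h(\mathbf r)\ge\tfrac12(E_{N-1}+E_{N-2}). \tag{S8}
$$

Suppose that $N$ attains the minimum in $\Omega[V_t]$. Then $E_{N-1}\ge E_N-\mu$ and $E_{N-2}\ge E_N-2\mu$, so

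$$
h+2k^2-E_N\ge2k^2-\tfrac32\mu\ge0 .
$$

Both terms of Eq. (S7) are then nonnegative. For $N\le1$, the derivative vanishes.

Each $E_N(t)$ is a simple isolated eigenvalue and is continuously differentiable in $t$. Thus $\Omega[V_t]$ is the minimum of finitely many such functions, and every function that attains the minimum has a nonnegative derivative at that point. Consequently $\Omega[V_t]$ is nondecreasing, which proves Eq. (S1).

## S2. Hard-sphere and shell limits

Let $V$ be bounded and not zero, and take $\lambda>\sup V$. The length $b$ is continuous and increasing in the potential, as Eq. (S11) below shows.

*Hard spheres.* Let $B_{\lambda,c}$ be the barrier of height $\lambda$ on $r<c$. Its value of $b$ is zero for $c=0$ and at least $b[V]$ for $c=R$. We can therefore choose $c$ such that the two values agree. This radius satisfies $c>b$, because a finite barrier has $b<c$.

Equation (S1), with $V_0=B_{\lambda,c}$ and $V_1=V$, and monotonicity in the potential give

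$$
\Omega[V]\ge\Omega[B_{\lambda,c}]\ge\Omega[B_{\lambda,b}].
$$

As $\lambda\to\infty$, each $E_N[B_{\lambda,b}]$ increases to the hard-sphere energy, by monotone convergence of quadratic forms [15]. This proves the second inequality in Eq. (6).

*Shell.* Let $V_1$ be a barrier of height $\lambda$ on $R-\epsilon<r<R$. As before, we choose $\epsilon$ to reproduce $b$. Equation (S1), with $V_0=V$, gives $\Omega[V]\le\Omega[V_1]$.

Now let $\lambda\to\infty$. The product $\lambda\epsilon$ stays bounded, since otherwise $u'(R)/u(R)$ would diverge, contradicting $b<R$. At any limit point $\gamma$ of $\lambda\epsilon$, the matching condition at $R$ becomes

$$
k\cot k(R-b)=k\cot kR+\gamma/2,
$$

which is Eq. (5).

Inside the layer, a radial function obeys $|g(r)^2-g(R)^2|\le\text{const}\,\epsilon^{1/2}\|g\|_{H^1}^2$. The quadratic forms of the barrier and the shell thus differ by $o(1)\|\Psi\|_{H^1}^2$. The energies $E_N$ converge, and the first inequality in Eq. (6) follows.

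*Hard cores and energies.* For unbounded $V$, apply the result to $\min(V,\lambda)$ and let $\lambda\to\infty$. The quantities $b$, $\gamma$, and $E_N$ increase to their limits, so the inequalities persist.

Finally, Eq. (3) gives $E_N[V]\ge\mu N-L^3P_{\rm HS}(\mu;b)$. In the thermodynamic limit, the hard-sphere energy density is convex and $P_{\rm HS}$ is its Legendre transform [16]. Choosing $\mu=\mu_{\rm HS}(n;b)$ proves Eq. (7).

## S3. Bound in terms of the effective range

We write $a=a_0$ and first take $V$ bounded. Let $u$ now denote the zero-energy solution, with $u=r-a$ outside the range. Following the variable-phase method [17], define $\nu=u'$, $\ell=u/u'$, and $A=r-\ell$. Then

$$
A'=\tfrac12V\ell^2,\qquad \nu'=\tfrac12V\ell\nu,\qquad A(\infty)=a,\qquad\nu(\infty)=1 . \tag{S9}
$$

Integrate the identity $(u^3/3u')'=u^2-\frac16Vu^2\ell^2$ and use the definition $a^2r_0=2\int_0^\infty[(r-a)^2-u^2]\,dr$. One finds

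$$
w\equiv\frac{a^2}2\left(\frac{2a}3-r_0\right)=\frac16\int_0^\infty V\nu^2\ell^4\,dr\ge0 . \tag{S10}
$$

*Finite momentum.* Let $\alpha(r)$ be the length $b$ of the potential truncated at $r$. It obeys

$$
\alpha'=\frac V2\,\frac{\sin^2k(r-\alpha)}{k^2},\qquad\alpha(0)=0, \tag{S11}
$$

and $0\le\alpha(r)<r$ for $r>0$. We stop this equation at $R_*=3/k$ and keep $\alpha$ constant beyond that point. Removing the outer part of $V$ raises the pressure, and $kR_*<\pi$. Equation (6) therefore gives

$$
P_V(\mu)\le P_{\rm HS}(\mu;\alpha(R_*)).
$$

Put $\eta=A-\alpha$. Comparison of Eqs. (S9) and (S11) shows that $0\le\eta\le a$. We claim that, for $ka\le3/4$,

$$
(\nu^2\eta)'\le\tfrac16\,Ck^2V\nu^2\ell^4 . \tag{S12}
$$

For $r<R_*$, the inequality $\sin^2y\ge y^2-y^4/3$ gives

$$
\eta'\le\tfrac12V\left[-2\ell\eta-\eta^2+\tfrac13k^2(\ell+\eta)^4\right].
$$

By convexity, $(\ell+\eta)^4\le\ell^4/(1-\sigma)^3+\eta^4/\sigma^3$ for $0<\sigma<1$. Choose $\sigma^3=k^2a^2/3$, so that $C=(1-\sigma)^{-3}$. The term in $\eta^4$ then contributes $\eta^4/a^2\le\eta^2$ to the bracket. Since $(\nu^2)'=V\ell\nu^2$, Eq. (S12) follows.

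For $r>R_*$, one has

$$
(\nu^2\eta)'=\tfrac12V\nu^2\ell^2\,(1+2\eta/\ell).
$$

Here $\ell\ge3/k-a\ge9/(4k)$, so $1+2\eta/\ell\le5/3\le k^2\ell^2/3$. Equation (S12) holds again, because $C\ge1$.

Integration of Eq. (S12) gives $a-\alpha(R_*)\le Ck^2w$, which proves Eq. (8). Unbounded potentials follow by truncation, as in Sec. S2.

*Dilute limit.* By scaling, the hard-sphere energy density is $e(n;b)=b^{-5}F(nb^3)$. The function $F$ is convex, and $F(y)=4\pi y^2[1+o(1)]$ as $y\to0$ [8]. Convexity implies $F'(y)=8\pi y[1+o(1)]$ for the one-sided derivatives. Hence

$$
\mu_{\rm HS}=8\pi bn\,[1+o(1)],\qquad \partial_be=b^{-6}(3yF'-5F)=4\pi n^2[1+o(1)] .
$$

Take $k^2=6\pi an(1+\epsilon)$ with $\epsilon>0$. For small $n$, we have $k^2\ge\frac34\mu_{\rm HS}(n;b_*)$, and the argument leading to Eq. (7) gives

$$
e_V(n)\ge e(n;b_*)\ge e(n;a)-24\pi^2(1+\epsilon)\,a\,w\,n^3[1+o(1)] .
$$

Letting $n\to0$ and then $\epsilon\to0$ proves Eq. (9). Equation (10) follows because $c_0$ contributes $64\pi^2c_0x^2$ to $E/N$.

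*Core with a distant shell.* Take a hard core of radius $a-\epsilon$ and a repulsive shell at $R>a$, with its strength chosen to give scattering length $a$. Between the core and the shell,

$$
u=\frac{(R-a)(r-a+\epsilon)}{R-a+\epsilon}.
$$

The definition of $r_0$ then gives $w=\epsilon(R-a)^2/3$. For any $\epsilon\in(0,a)$, a suitable $R$ produces any prescribed $r_0<2a/3$.

## S4. Potentials of long range

Let $V$ have a fixed shape and range $R\gg a$. Define the measure $dm=\frac12Vr^2dr$. Its total weight is the Born scattering length $\tilde a=a[1+O(a/R)]$. We write

$$
m_2=\langle|\mathbf X+\mathbf Y|\rangle,\qquad m_3=\langle|\mathbf X+\mathbf Y+\mathbf Z|\rangle .
$$

For two vectors of fixed lengths, the angular average of the modulus of their sum is

$$
M_2(r,r')=r_>+\frac{r_<^2}{3r_>}. \tag{S13}
$$

*Scattering parameters.* The zero-energy $p$-wave solution behaves as $r^2-a_1^3/r$, and its free Green's function is $r_<^2/(3r_>)$. To second order in $V$,

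$$
a_1^3=\frac13\int r^2dm-\frac19\iint\frac{r_<^2}{r_>}\,dm\,dm'+O(a^3).
$$

In Eq. (S10), insert the first-order expressions $\ell=r-\int_{r'<r}dm'$ and $\nu=1-\int_{r'>r}dm'/r'$. This gives

$$
w=\frac13\int r^2dm-\iint\left(\frac{r_<^2}{3r_>}+\frac{2r_>}3\right)dm\,dm'+O(a^3).
$$

The first-order terms cancel in the difference, and the second-order terms combine into $M_2$:

$$
z=a_1^3+\tfrac12a^2r_0=a_1^3-w+\tfrac13a^3=\tfrac23\,a^2m_2+O(a^3). \tag{S14}
$$

*Energy.* At fixed $naR^2$, the loop expansion is an expansion in $a/R$. The $j$-loop term of the energy density has the form $R^{-5}(a/R)^{j-1}F_j(naR^2)$. Through one loop it is Bogoliubov's expression [2],

$$
e=\frac{n^2\hat V_0}2-\frac{n^2}4\int_{\mathbf q}\frac{\hat V_q^2}{q^2}+\frac12\int_{\mathbf q}q^2\,G\!\left(\frac{n\hat V_q}{q^2}\right),
$$

where $G(y)=\sqrt{1+2y}-1-y+y^2/2$ and $\int_{\mathbf q}=\int d^3q/(2\pi)^3$.

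The first two terms give $4\pi an^2$ to second Born order. Replacing $\hat V_q$ by $\hat V_0=8\pi\tilde a$ in the third gives the Lee-Huang-Yang term. Since $G(y)=y^3/2+O(y^4)$, the remainder at low density is

$$
\frac{n^3}4\int_{\mathbf q}\frac{\hat V_q^3-\hat V_0^3}{q^4}=-16\pi^2\,\tilde a^3m_3\,n^3 . \tag{S15}
$$

We used $\hat V_q^3=\hat V_0^3\langle\cos\mathbf q\cdot(\mathbf X+\mathbf Y+\mathbf Z)\rangle$ and $\int_{\mathbf q}(1-\cos\mathbf q\cdot\mathbf r)/q^4=r/8\pi$.

There is no $n^3$ term of second order in $V$. This agrees with the Born value of $D$ in Ref. [7], which cancels against $\pi r_0$ in Eq. (2).

At two loops, the $n^3$ term is of order $a^4$. It contains Wu's logarithm [3], whose argument must be $naR^2=x(R/a)^2$ by the scaling form above. With $a=1$, we therefore have

$$
c_0=-\frac{m_3}4+\frac{4\pi-3\sqrt3}{3\pi}\ln R+O(1).
$$

Using Eq. (S14) gives Eq. (11).

*Bounds on the shape factor.* The vector $\mathbf X+\mathbf Y+\mathbf Z$ is half the sum of the three pair sums. The triangle inequality then gives $\theta\le3/2$.

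For the lower bound, fix the three lengths and scale them to $1\ge s\ge t>0$. The sum of the two shorter vectors has a length $\rho$ with density $\rho/(2st)$ on $[s-t,s+t]$. Moreover,

$$
M_2(1,\rho)=1+\frac{\rho^2}3-\frac{(\rho-1)_+^3}{3\rho}.
$$

The angular average of the modulus of the total sum is thus

$$
M_3=1+\frac{s^2+t^2}3-\frac{(s+t-1)_+^4}{24st}. \tag{S16}
$$

Let $\Sigma=M_2(1,s)+M_2(1,t)+M_2(s,t)$. Since $(s+t-1)_+\le st$ and $t\le s$,

$$
5M_3-2\Sigma\ge(1-s)^2+t^2\left(1-\frac2{3s}-\frac{5s^4}{24}\right).
$$

The right side is linear in $t^2$ and nonnegative at $t=0$. At $t=s$, it equals

$$
\frac19+2\left(s-\frac23\right)^2-\frac{5s^6}{24}.
$$

For $s\le0.9$, this is positive because $5s^6/24<1/9$. For $s\ge0.9$, the first two terms sum to at least $0.22>5/24$. Hence $5M_3\ge2\Sigma$. Averaging over the lengths gives $5m_3\ge6m_2$, which completes the proof of Eq. (12).

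For a thin shell, Eqs. (S13) and (S16) give $m_2=4R/3$ and $m_3=13R/8$. For a soft sphere, they give $m_2=36R/35$ and $m_3=\frac9{10}\cdot\frac{6231}{4480}R$. For a Gaussian, $\theta=\sqrt{3/2}$.

*Equal scattering parameters with different energies.* Put a small fraction $\epsilon$ of the weight of $V$ at distance $R$, and the rest at distances much smaller than $\epsilon R$. Then $m_2\simeq2\epsilon R$ and $m_3\simeq3\epsilon R$, so $\theta$ is arbitrarily close to $3/2$. Rescale this shape and a soft sphere so that they have equal $m_2$.

Next, add to each a remote tail of weight $\epsilon'$ at distance $R'$. With $\epsilon'R'^2$ fixed and $R'$ large, the tail raises $\langle r^2\rangle$ by any chosen amount, while changing $m_2$ and $m_3$ arbitrarily little. The two shapes can thus be given the same $m_2$ and $\langle r^2\rangle$.

In the long-range limit, $\tilde a$, $\langle r^2\rangle$, and $m_2$ determine the leading terms of $a_0$, $a_1^3$, and $z$. The overall strength, the length scale, and the tail weight vary these three quantities independently. By the implicit function theorem, small adjustments make $(a_0,r_0,a_1)$ exactly equal for the two potentials once $R/a$ is large enough. The ratio of their coefficients $c_0$ can then be made arbitrarily close to $1.5/1.217\simeq1.23$.
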